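\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A triangular normal form]{A triangular normal form for\\ holomorphic Hilbert bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic Hilbert bundles, Wiener--Hopf factorization, Birkhoff--Grothendieck theorem, partial indices, operator pencils}
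\subjclass[2020]{Primary 47A68, 32L05; Secondary 47A56, 14H60}

\begin{abstract}
Two invertible holomorphic operator functions on the unit circle are called equivalent if they define isomorphic Hilbert bundles on the Riemann sphere. In finite dimensions every class contains a diagonal matrix of powers of $z$. In infinite dimensions this fails, and in 1978 Leiterer asked whether the diagonal list can be completed by triangular block matrices.

We show that it can. Every class contains a block upper triangular Laurent polynomial with diagonal $z^aI,z^{a+1}I,\dots,z^bI$, and the range $[a,b]$ that we obtain is the smallest possible. Moreover, if $E,F_1,F_2$ are any three Hilbert bundles of infinite rank on a compact Riemann surface and $q$ is a point of the surface, then for all large $m$ there is an exact sequence
\[
0\to F_1(-mq)\to E\to F_2(mq)\to 0.
\]
We also extend to operator functions the theorem of Gohberg, Krein and Bojarski on generic partial indices.
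\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are separable and have complex scalars, and holomorphy of operator functions refers to the operator norm. We write $\B(H)$ for the algebra of bounded operators on $H$ and $GL(H)$ for its group of invertible elements. The unit circle $\T$ divides the Riemann sphere $\PP$ into two closed discs, $D_+\ni0$ and $D_-\ni\infty$.

A \emph{symbol} on a Hilbert space $H\ne0$ is a $GL(H)$-valued function holomorphic near $\T$. Two symbols $A$ and $B$ are \emph{equivalent} if
\[
A=A_+BA_-,
\]
where $A_\pm$ are holomorphic and invertible near $D_\pm$. Gluing trivial bundles near $D_+$ and $D_-$ by the rule $f_+=Af_-$ produces a holomorphic Hilbert bundle $E_A$ on $\PP$. Every non-zero Hilbert bundle on $\PP$ arises in this way, and two symbols are equivalent exactly when their bundles are isomorphic. The symbol $z^kI$ gives the bundle $H\otimes\OO(k)$.

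Recall that when $\dim H<\infty$, every symbol is equivalent to a \emph{diagonal} one, that is, to a finite direct sum of symbols $z^kI$. This is the theorem of Birkhoff \cite{Bi} and Grothendieck \cite{Gr}, and the exponents are the \emph{partial indices}. Gohberg \cite{Go} extended it to symbols of the form $I+{}$compact, and Gohberg and Leiterer extended it to symbols whose Toeplitz operator is Fredholm (see \cite{GL}). More recently, Lempert \cite{Lem} and Kim \cite{Kim} studied bundles of compact type over compact complex manifolds. Without such hypotheses the theorem is false. For instance, the symbol
\begin{equation}\label{example}
\begin{pmatrix}z^{-1}I&C\\0&zI\end{pmatrix}
\end{equation}
is equivalent to a diagonal symbol only if the operator $C$ has closed range.

The classification of general symbols was posed by Leiterer \cite{Le} in the 1978 Leningrad collection of unsolved problems. He discussed the example \eqref{example}, noted that every symbol is equivalent to a Laurent polynomial, and asked whether the list of diagonal symbols can be completed by suitable triangular block matrices. We take up this question in the following precise form. \emph{Is every symbol equivalent to a finite block triangular matrix whose diagonal blocks are of the form $z^kI$?} We know of no earlier result of this kind for arbitrary symbols. The purpose of this paper is to answer the question affirmatively, with optimal exponents, and to prove a corresponding theorem in every genus.

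In Section 2 we collect the background and prove that any two Hilbert bundles of infinite rank on a compact Riemann surface are joined by finitely many unipotent modifications at one point. In Section 3 we show that a subbundle can be moved into a position in which it survives such a modification. This leads to Theorem \ref{twostep}: for any three bundles $E,F_1,F_2$ of infinite rank, any point $q$ and all large $m$, there is an exact sequence
\[
0\to F_1(-mq)\to E\to F_2(mq)\to 0 .
\]
In particular, $E$ is an extension of one line bundle tensored with a Hilbert space by another. This is an infinite rank counterpart of the filtration of a vector bundle on a curve by line bundles \cite{At}.

In Section 4 we return to the sphere. We attach to each symbol $A$ two integers $a\le b$, which for a diagonal symbol are the smallest and the largest partial index. Theorem \ref{triangular} provides a decomposition $H=H_a\oplus\dots\oplus H_b$ and a factorization
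\begin{equation}\label{form}
A=A_+TA_-,\qquad
T_{ij}(z)=\begin{cases}0,&i>j,\\ z^jI,&i=j,\\ \sum_{i<k<j}z^kC_{ijk},&i<j,\end{cases}
\end{equation}
with constant operators $C_{ijk}:H_j\to H_i$. No triangular form can have a smaller range of diagonal exponents. In the last section we pass to the Wiener algebra. There we prove that the functions which can be factored with at most two consecutive partial indices form an open dense set. For matrices this is due to Gohberg and Krein \cite{GK} and to Bojarski \cite{Bo}.

Several of our tools have classical ancestors. The ``open and dense'' argument of Section 2 is the one commonly used for Birkhoff factorization of loops, and Lemma \ref{squarezero} is a linear version of a result of Pearcy and Topping \cite{PT}. Reductions of structure group with prescribed local behaviour are familiar in finite rank from Drinfeld and Simpson \cite{DS}. The induction in Section 4 is a relative of the staircase reduction of matrix pencils \cite{VD}. Its spectral cut-off is adapted from the work of Eckstein \cite{Ec} and Takahashi \cite{Ta} on spectrum assignment in Hilbert space; see also \cite{GRS}.

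Our list of triangular symbols meets every equivalence class, but it has repetitions, and we do not claim a system of complete invariants. By Corollary \ref{algebraic}, deciding when two members of the list are equivalent amounts to a finite system of algebraic equations in operator unknowns.

\section{Hilbert bundles and their modifications}

\subsection{Background}

\begin{notation}
(a) A \emph{bundle} is a locally trivial holomorphic bundle, with Hilbert space fibres, over a connected Riemann surface. Its \emph{rank} is the dimension of the fibre. Maps of bundles are holomorphic unless we say otherwise. A sequence of maps is \emph{exact} if it is exact on every fibre. Closed subspaces of a Hilbert space are complemented. Hence a map that is onto on every fibre, or bounded below on every fibre, is part of a short exact sequence of bundles, and such sequences split locally.

(b) A map is \emph{meromorphic} at a point if, in local trivializations, its Laurent series there has only finitely many negative terms.

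(c) For a point $q$ with local coordinate $w$, put $F(mq)=F\otimes\OO(mq)$. We regard a map $F(-mq)\to E$, or $F\to E(mq)$, as a map $\phi:F\to E$ with a pole of order at most $m$ at $q$. Its value at $q$ is then the value of $w^m\phi$.
\end{notation}

We use the following known results. Parts (a) and (b) follow from the Oka principle and Cartan's Theorem B for Banach bundles \cite{Bu,Le2}; see \cite{GL} for plane domains. Parts (c) and (d) are the theorems of Kuiper \cite{Ku} and Graves \cite{Gra}.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] Every bundle over a non-compact Riemann surface is trivial.
\item[(b)] Every short exact sequence of bundles over a non-compact Riemann surface splits holomorphically.
\item[(c)] If $\dim H=\infty$, then $GL(H)$ is contractible.
\item[(d)] If $\Phi$ is a $C^1$ map between Banach spaces and $\Phi'(0)$ is onto, then the range of $\Phi$ contains a neighbourhood of $\Phi(0)$.
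\end{enumerate}
\end{theorem}

\subsection{Elementary modifications}

Until the end of Section 3, $X$ is a compact Riemann surface of genus $g$, and $H$ is infinite dimensional. We fix $p\in X$ and a coordinate $z$ which maps a neighbourhood of $p$ onto $\{|z|<2\}$, with $z(p)=0$.

\begin{lemma}\label{squarezero}
There are bounded linear maps $n_1,\dots,n_{10}:\B(H)\to\B(H)$ such that $n_i(t)^2=0$ and $\sum_in_i(t)=t$ for all $t\in\B(H)$.
\end{lemma}

\begin{proof}
Write $H=K\oplus K$, and view $t$ as a $2\times2$ matrix. Its two off-diagonal parts have square zero. Let $s$ be the first diagonal entry. Identifying the second copy of $K$ with $K\oplus K\oplus\cdots$, we have
\[
\diag(s,0,0,\dots)=\diag(s,-s,s,-s,\dots)+\diag(0,s,-s,s,-s,\dots).
\]
Each term on the right is a sum of two operators of square zero, depending linearly on $s$, because
\[
\begin{pmatrix}s&0\\0&-s\end{pmatrix}
=\frac12\begin{pmatrix}s&s\\-s&-s\end{pmatrix}+\frac12\begin{pmatrix}s&-s\\s&-s\end{pmatrix}.
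\]
The second diagonal entry of $t$ is treated in the same way.
\end{proof}

\begin{definition}
A bundle $E'$ is an \emph{elementary modification} of $E$ at $p$ if there is an isomorphism $\Psi:E\to E'$ over $X\setminus\{p\}$ which, in suitable trivializations near $p$, has the form
\[
\Psi=I+z^{-j}n,\qquad j\ge1,\quad n\in\B(H),\quad n^2=0 .
\]
\end{definition}

This relation is symmetric, since $\Psi^{-1}=I-z^{-j}n$. Taking $n=0$ shows that it includes isomorphism.

\begin{proposition}\label{chain}
Any two bundles of infinite rank on $X$ are joined by a finite chain of elementary modifications at $p$.
\end{proposition}

\begin{proof}
It suffices to join a given bundle $E$ to the trivial one. By Theorem \ref{known}(a), $E$ is obtained from trivial bundles on $\{|z|<2\}$ and $X\setminus\{p\}$ by a gluing $f_+=Af_-$, where $A$ is holomorphic and invertible on $0<|z|<2$.

By Theorem \ref{known}(c), the loop $A|_{\T}$ is homotopic to $I$. So it is a product $A_1\cdots A_s$ of continuous loops with $\|A_i-I\|<1$. Replace $A_1,\dots,A_{s-1}$ by sufficiently close Laurent polynomials, and redefine $A_s$ so that the product is unchanged. Now all the $A_i$ are holomorphic near $\T$, and $\|A_i-I\|<1$ on some closed annulus $N=\{r_0\le|z|\le1\}$.

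Let $\RR$ be the Banach algebra of continuous functions $N\to\B(H)$ that are holomorphic in the interior. Laurent polynomials are dense in $\RR$, and $A$ is a product of exponentials in $\RR$. Let $\RR_+$ and $\RR_-$ be the closed subalgebras of functions that extend holomorphically to
\[
U_+=\{|z|<1\}\quad\text{and}\quad U_-=X\setminus\{|z|\le r_0\},
\]
respectively, and let $G_\pm$ be their groups of invertible elements. Let $\MM$ be the group generated by $G_+$ and all the functions $I+z^{-j}n$ with $j\ge1$ and $n^2=0$.

We first claim that $A$ lies in the closure of $\MM$. This closure, taken in the invertible group of $\RR$, is a group. It contains $\exp(z^jn)=I+z^jn$ whenever $j\in\mathbb Z$ and $n^2=0$. By Lemma \ref{squarezero} and the Lie product formula, it contains the exponential of every Laurent polynomial. Hence it contains every exponential, and the claim follows.

Next we claim that $\MM G_-$ contains a neighbourhood of $I$. Consider the map $\RR_+\oplus\B(H)^{2g}\oplus\RR_-\to\RR$ given by
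\[
(u_+,t_1,\dots,t_{2g},u_-)\mapsto e^{u_+}\prod_{j=1}^{2g}\prod_{i=1}^{10}\bigl(I+z^{-j}n_i(t_j)\bigr)\,e^{u_-}.
\]
It takes values in $\MM G_-$, and its derivative at $0$ is
\begin{equation}\label{derivative}
(u_+,t_1,\dots,t_{2g},u_-)\mapsto u_++\sum_{j=1}^{2g}z^{-j}t_j+u_- .
\end{equation}
By Theorem \ref{known}(d), it is enough to show that \eqref{derivative} is onto.

Consider first the scalar version of \eqref{derivative}. Since $H^1(X,\OO(2gp))=0$, the Mayer--Vietoris sequence of the cover $U_\pm$ gives the required decomposition on the interior of $N$. Each summand is continuous on $N$, because near each boundary circle one of $u_\pm$ is holomorphic. So the scalar map is onto. Its kernel is isomorphic to the finite dimensional space $H^0(X,\OO(2gp))$, and therefore it has a bounded linear right inverse $\Sigma$.

For an operator Laurent polynomial $F=\sum z^jc_j$, put $\Sigma F=\sum\Sigma(z^j)c_j$. Then $\langle(\Sigma F)x,y\rangle=\Sigma\langle Fx,y\rangle$ for all $x,y\in H$. Hence this extension of $\Sigma$ is bounded, and it extends by continuity to a right inverse of \eqref{derivative}. This proves the second claim.

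Choose $M\in\MM$ with $M^{-1}A$ close to $I$. The two claims give $A\in\MM G_-$. After changing the trivialization over $U_-$, we may therefore assume that $E$ is glued by a product $M_l\cdots M_1$ of generators of $\MM$. Let $E_i$ be the bundle glued by $M_i\cdots M_1$, so that $E_0$ is trivial. The identity over $U_-$ extends to an isomorphism $E_{i-1}\to E_i$ over $X\setminus\{p\}$, which equals $M_i$ in the trivializations over $U_+$. Thus $E_i$ is an elementary modification of $E_{i-1}$.
\end{proof}

Composing the isomorphisms in such a chain gives the following.

\begin{corollary}\label{meromorphic}
Let $F$ be a bundle of infinite rank on $X$, and let $q\in X$. There is an isomorphism $\tau:F\to H\otimes\OO$ over $X\setminus\{q\}$ such that $\tau$ and $\tau^{-1}$ are meromorphic at $q$.
\end{corollary}

\section{Extensions with prescribed ends}

In this section we fix a second point $q\ne p$, with local coordinate $w$.

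\begin{lemma}\label{ML}
Let $F$ and $G$ be bundles of infinite rank on $X$. Let $\phi_p:F\to G$ be a meromorphic germ at $p$, and let $r\ge1$. For all large $m$, there is a map $\phi:F\to G$ over $X\setminus\{p,q\}$ such that $\phi-\phi_p=O(z^r)$ at $p$, and $w^m\phi$ extends holomorphically to $q$ with an invertible value there.
\end{lemma}

\begin{proof}
Choose $\tau_F$ and $\tau_G$ as in Corollary \ref{meromorphic}. Let $c$ bound the orders of the poles of these maps and their inverses. Let $\phi_q:F\to G$ be a germ of an isomorphism at $q$. For large $m$ we have
\[
H^1\bigl(X,\OO((m-2c-1)q-rp)\bigr)=0 .
\]
So there is a meromorphic function $\Phi:X\to\B(H)$, holomorphic off $\{p,q\}$, with
\[
\Phi-\tau_G\phi_p\tau_F^{-1}=O(z^r),\qquad
\Phi-w^{-m}\tau_G\phi_q\tau_F^{-1}=O(w^{-m+2c+1}).
\]
Indeed, only finitely many non-zero Laurent coefficients are prescribed, and we may take for $\Phi$ a finite sum of scalar solutions multiplied by these coefficients. Put $\phi=\tau_G^{-1}\Phi\tau_F$. Then $\phi-\phi_p=O(z^r)$ and $w^m\phi=\phi_q+O(w)$.
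\end{proof}

\begin{definition}
An exact sequence
\begin{equation}\label{sequence}
0\to G_1\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }G_2\to0
\end{equation}
is \emph{admissible of type} $(G_1,G_2)$ if $G_1$ and $G_2$ have infinite rank and $\pi$ has a meromorphic right inverse that is holomorphic off $\{p,q\}$.
\end{definition}

The next lemma exchanges the two ends of an admissible sequence, while controlling the new subbundle near $p$.

\begin{lemma}\label{exchange}
Let \eqref{sequence} be admissible, and fix a trivialization of $E$ near $p$ with fibre $H$. Let $U\subset H$ be a closed subspace complementary to the range of $\iota(p)$, let $Q$ be the orthogonal projection onto $U$, and let $r\ge1$. For all large $m$, there is an admissible sequence
\begin{equation}\label{newsequence}
0\to G_2(-mq)\xrightarrow{\ \sigma\ }E\xrightarrow{\ \rho\ }G_1(mq)\to0
\end{equation}
such that $\sigma(p)$ has range $U$, and
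\[
(I-Q)\sigma=O(z^r),\qquad \rho Q=O(z^r).
\]
\end{lemma}

\begin{proof}
Let $\sigma_0$ be a meromorphic right inverse of $\pi$, holomorphic off $\{p,q\}$. Near $p$, the restriction of $\pi$ to $U$ is invertible; let $\sigma_p$ be its inverse. Since $\pi(\sigma_p-\sigma_0)=0$, we have $\sigma_p-\sigma_0=\iota\phi_p$ for a meromorphic germ $\phi_p:G_2\to G_1$. Take $\phi$ from Lemma \ref{ML}, with $m$ larger than the order of the pole of $\sigma_0$ at $q$. Define $\sigma$ and $\rho$ by
\[
\sigma=\sigma_0+\iota\phi,\qquad \iota\rho=I-\sigma\pi .
\]
Then $\sigma=\sigma_p+O(z^r)$ at $p$. Thus $\sigma$ is a holomorphic right inverse of $\pi$ over $X\setminus\{q\}$, and \eqref{newsequence} is exact there.

Let $\phi_0$ be the value of $w^m\phi$ at $q$. The values of $w^m\sigma$ and $w^m\rho$ at $q$ are $\iota(q)\phi_0$ and $-\phi_0\pi(q)$. Since $\phi_0$ is invertible, \eqref{newsequence} is exact at $q$ as well. It is admissible because $\rho\iota=I$. The remaining assertions follow from $\sigma=\sigma_p+O(z^r)$, since $\sigma_p$ has range $U$ and $(I-\sigma_p\pi)Q=0$.
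\end{proof}

\begin{lemma}\label{complements}
Let $U$ and $U'$ be closed subspaces of $H$ of infinite dimension and infinite codimension. There are closed subspaces $U=U_0,U_1,\dots,U_{2k}=U'$, with $k\ge1$, in which any two consecutive ones are complementary.
\end{lemma}

\begin{proof}
The unitary group is path connected and carries $U$ onto $U'$. So we may assume that the orthogonal projections onto $U$ and $U'$ are at distance less than $1$. Then $U^\perp$ is complementary to both.
\end{proof}

\begin{theorem}\label{twostep}
Let $E$, $F_1$ and $F_2$ be holomorphic Hilbert bundles of infinite rank on a compact Riemann surface $X$, and let $q\in X$. For all sufficiently large $m$, there is an exact sequence
\[
0\to F_1(-mq)\to E\to F_2(mq)\to0 .
\]
\end{theorem}

\begin{proof}
Call a bundle \emph{good} if it is the middle term of an admissible sequence of type $(F_1(-lq),F_2(lq))$ for some integer $l$. Two successive applications of Lemma \ref{exchange}, with parameters $m'$ and $m''$, give a sequence of the same kind with $l$ replaced by $l-m'+m''$. Here $m''$ may be any large integer. So it suffices to prove that $E$ is good.

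The bundle $F_1\oplus F_2$ is good. By Proposition \ref{chain}, we need only show that an elementary modification $E''$ of a good bundle $E'$ is good. Let $\Psi:E'\to E''$ be given by $I+z^{-j}n$ near $p$. Choose a closed subspace $U$ of infinite dimension and infinite codimension with
\[
nH\subset U\subset\ker n .
\]
If $n$ has infinite rank, the closure of $nH$ will do. Otherwise, add to $nH$ a subspace of infinite dimension and codimension in $\ker n\ominus nH$. If $Q$ is the orthogonal projection onto $U$, then $n=Qn=n(I-Q)$.

By Lemma \ref{complements}, an even number of applications of Lemma \ref{exchange}, with $r=j+1$, produces an admissible sequence
\[
0\to F_1(-lq)\xrightarrow{\ \iota\ }E'\xrightarrow{\ \pi\ }F_2(lq)\to0
\]
with $(I-Q)\iota=O(z^{j+1})$ and $\pi Q=O(z^{j+1})$. Hence, near $p$,
\[
\Psi\iota=\iota+z^{-j}n\iota=\iota+O(z),\qquad
\pi\Psi^{-1}=\pi-z^{-j}\pi n=\pi+O(z).
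\]
Thus $\Psi\iota$ and $\pi\Psi^{-1}$ are holomorphic at $p$, with the same values there as $\iota$ and $\pi$. They therefore form an exact sequence with middle term $E''$ over all of $X$. If $\sigma_0$ is a meromorphic right inverse of $\pi$, then $\Psi\sigma_0$ is one for $\pi\Psi^{-1}$. So $E''$ is good.
\end{proof}

The hypothesis of infinite rank cannot be dropped. If $F_1$ and $F_2$ have the same finite rank, such a sequence forces $\det E\cong\det F_1\otimes\det F_2$.

\section{Pencils and the triangular form}

In this section the base is $\PP$, and bundles may have finite or infinite rank. We write $E(k)=E\otimes\OO(k)$, and $E^*$ denotes the dual bundle.

\subsection{The extreme indices}

Let $\Gamma(E)$ be the space of global holomorphic sections of $E$. Give it the $L^2$ norm defined by a continuous Hermitian metric on $E$ and the area measure of the sphere. By the Cauchy estimates, $\Gamma(E)$ is a Hilbert space, and evaluation is a holomorphic map $\Gamma(E)\otimes\OO\to E$. We say that $E$ is \emph{generated} if this map is onto on every fibre. If $E$ is generated, then so are $E(1)$ and all quotients of $E$.

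\begin{lemma}\label{lifting}\leavevmode
\begin{enumerate}
\item[(a)] For every bundle $E$, the bundle $E(k)$ is generated for all large $k$.
\item[(b)] If $0\to F\to G\to G'\to0$ is exact and $F(1)$ is generated, then $\Gamma(G)\to\Gamma(G')$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding a trivial bundle, we may assume that $E$ has infinite rank. Corollary \ref{meromorphic}, applied at $0$ and at $\infty$, gives two maps $H\otimes\OO(-k)\to E$ for large $k$. On each fibre at least one of them is onto.

(b) By Theorem \ref{known}(b), a section of $G'$ has lifts $g_+$ over $\C$ and $g_-$ over $\PP\setminus\{0\}$. The difference $g_+-g_-$ is a section of $F$ over $\C\setminus\{0\}$. By the same theorem, it lifts through the surjection $\Gamma(F(1))\otimes\OO(-1)\to F$. The Laurent series of this lift writes it as a difference of sections over $\C$ and over $\PP\setminus\{0\}$. Subtracting their images from $g_\pm$ makes the two lifts agree.
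\end{proof}

Suppose that $E\ne0$, and that $E(-k)$ and $E^*(l)$ are generated. Pairing suitable sections gives a non-zero section of $\OO(l-k)$, so that $k\le l$. This justifies the following definition.

\begin{definition}
The \emph{extreme indices} of a non-zero bundle $E$ are the integers $a(E)\le b(E)$ given by
\begin{align*}
a(E)&=\max\{k:E(-k)\text{ is generated}\},\\
b(E)&=\min\{l:E^*(l)\text{ is generated}\}.
\end{align*}
The extreme indices of a symbol $A$ are those of $E_A$.
\end{definition}

\subsection{The pencil of a bundle}

Let $\zeta=(\zeta_0,\zeta_1)$ be homogeneous coordinates on $\PP$, with $z=\zeta_1/\zeta_0$.

\begin{notation}
A \emph{pencil} is a family $P(\zeta)=\zeta_0P_0+\zeta_1P_1$ of operators between Hilbert spaces $W$ and $V$, such that $P(\zeta)$ is bounded below for every $\zeta\ne0$. Its cokernel is the bundle $\mathcal E(P)$ in the exact sequence
\[
0\to W\otimes\OO(-1)\xrightarrow{\ P\ }V\otimes\OO\to\mathcal E(P)\to0 .
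\]
We put $\mu_P=(P_0,P_1):W\oplus W\to V$. Let $S^d$ be the space of homogeneous polynomials of degree $d$ in $\zeta$, with $S^{-1}=0$. For $d\ge0$, multiplication by the transpose $P^t$ defines an operator
\[
\Lambda_d(P):V^*\otimes S^{d-1}\to W^*\otimes S^d .
\]
\end{notation}

Every generated bundle $E$ is the cokernel of a pencil. To see this, put $V=\Gamma(E)$ and $W=\Gamma(E(-1))$. Let $P(\zeta):W\to V$ be multiplication by the linear form $\eta\mapsto\zeta_0\eta_1-\zeta_1\eta_0$. This operator is injective, and its range is the closed space of sections vanishing at the point $[\zeta]$. So $P$ is a pencil, and evaluation identifies $\mathcal E(P)$ with $E$. We call $P$ \emph{the pencil of} $E$.

\begin{lemma}\label{dictionary}
Let $P$ be a pencil, and put $E=\mathcal E(P)$.
\begin{enumerate}
\item[(a)] If $\mu_P$ is onto, then $E(-1)$ is generated.
\item[(b)] For $d\ge0$, the bundle $E^*(d)$ is generated if and only if $\Lambda_d(P)$ is onto.
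\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x\in W$. In the fibre $V/P(\zeta)W$ we have $\zeta_0[P_0x]+\zeta_1[P_1x]=0$. So the expressions $[P_1x]/\zeta_0$ and $-[P_0x]/\zeta_1$ agree where both are defined, and they give a section of $E(-1)$. At any point, the values of these sections fill the image of $P_0W+P_1W=V$.

(b) We have the exact sequence
\[
0\to E^*(d-1)\to V^*\otimes\OO(d-1)\xrightarrow{\ P^t\ }W^*\otimes\OO(d)\to0 .
\]
If $E^*(d)$ is generated, then $\Lambda_d(P)$ is onto by Lemma \ref{lifting}(b).

Conversely, suppose that $\Lambda_d(P)$ is onto. Fix $\zeta\ne0$ and $v\in\ker P^t(\zeta)$. Choose $f\in V^*\otimes S^d$ with $f(\zeta)=v$. Then $P^tf$ vanishes at $\zeta$. So $P^tf=\lambda h$, where $\lambda$ is a linear form vanishing at $\zeta$ and $h\in W^*\otimes S^d$. Write $h=P^tf'$ with $f'\in V^*\otimes S^{d-1}$. Then $f-\lambda f'$ is a section of $E^*(d)$ with value $v$ at $\zeta$.
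\end{proof}

In finite rank, one would now split off the orthogonal complement of the range of $\mu_P$. In general this range is not closed, and we remove a spectral subspace instead. The point is that the condition in Lemma \ref{dictionary}(b) survives a small perturbation.

\begin{lemma}\label{step}
Suppose that $E$ and $E^*(d)$ are generated, where $d\ge1$, and let $P$ be the pencil of $E$. Let $\Pi$ be the spectral projection of $\mu_P\mu_P^*$ for the interval $[0,\varepsilon^2]$. Put $K=\Pi V$ and $P'=(I-\Pi)P$. For all small $\varepsilon>0$, there is an exact sequence
\begin{equation}\label{stepseq}
0\to K\otimes\OO\to E\to E'\to0
\end{equation}
in which $E'(-1)$ and $E'^*(d)$ are generated. Moreover, $\|P_i-P_i'\|\le\varepsilon$ for $i=0,1$, and $P':W\to V$ is a pencil with cokernel $(K\otimes\OO)\oplus E'$.
\end{lemma}

\begin{proof}
We have $\|\Pi\mu_P\|\le\varepsilon$, which gives the estimate. By compactness, $P(\zeta)$ is uniformly bounded below on the unit sphere of $\C^2$. So $P'$ is a pencil for small $\varepsilon$. Let $P''$ denote $P'$ with its target restricted to $K^\perp$, and put $E'=\mathcal E(P'')$. Clearly $\mathcal E(P')=(K\otimes\OO)\oplus E'$.

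The inclusion of $K$ and the projection $I-\Pi$ induce maps
\[
K\to V/P(\zeta)W\to K^\perp/P'(\zeta)W .
\]
The first is injective, because $P(\zeta)x\in K$ implies $P'(\zeta)x=0$, and hence $x=0$. The second is onto, and its kernel is the image of $K$. This proves that \eqref{stepseq} is exact.

The operator $\mu_{P''}\mu_{P''}^*$ is the restriction of $\mu_P\mu_P^*$ to $K^\perp$, and so it is at least $\varepsilon^2I$. Thus $\mu_{P''}$ is onto, and $E'(-1)$ is generated by Lemma \ref{dictionary}(a).

Finally, $\Lambda_d(P)$ is onto by Lemma \ref{dictionary}(b). Surjective operators form an open set, so $\Lambda_d(P')$ is onto for small $\varepsilon$. Hence $\mathcal E(P')^*(d)$ is generated, and so is its summand $E'^*(d)$.
\end{proof}

\subsection{The triangular form}

\begin{theorem}\label{filtration}
Let $E$ be a non-zero holomorphic Hilbert bundle on $\PP$, with extreme indices $a\le b$. There are Hilbert spaces $H_a,\dots,H_b$ and subbundles
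\[
0=E_{a-1}\subset E_a\subset\dots\subset E_b=E,\qquad E_j/E_{j-1}\cong H_j\otimes\OO(j).
\]
Conversely, if $E$ has any finite filtration with quotients of the form $K_i\otimes\OO(k_i)$, then $\min k_i\le a$ and $\max k_i\ge b$. In particular, $H_a$ and $H_b$ are non-zero.
\end{theorem}

\begin{proof}
We show by induction on $l-k\ge0$ that, whenever $E(-k)$ and $E^*(l)$ are generated, $E$ has such a filtration with indices $k,\dots,l$. After a twist we may assume that $k=0$. Let $P$ be the pencil of $E$.

If $l=0$, then $\Lambda_0(P)$ is onto. This means that $W=0$, so $E$ is trivial. If $l\ge1$, apply Lemma \ref{step} with $d=l$. By induction, $E'$ has a filtration with indices $1,\dots,l$. Its preimage in $E$, preceded by $K\otimes\OO$, is the required filtration.

For the converse, Lemma \ref{lifting}(b) shows that an extension of one generated bundle by another is generated. Hence $E(-\min k_i)$ is generated. The dual filtration shows that $E^*(\max k_i)$ is generated.
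\end{proof}

\begin{remark}
The construction respects symmetry. Suppose that a group acts on $\PP$ through $SU(2)$, and acts compatibly on $E$ by holomorphic automorphisms preserving a continuous Hermitian metric. Use the corresponding invariant norms on $V$ and $W$. The operator $\mu_P\mu_P^*=P_0P_0^*+P_1P_1^*$ is unaffected by a unitary change of the coordinates $\zeta$, so it commutes with the group. Hence $K$ is invariant, and $E'$ inherits an invariant metric. The filtration in Theorem \ref{filtration} can therefore be chosen invariant.
\end{remark}

We can now answer Leiterer's question.

\begin{theorem}\label{triangular}
Let $A$ be a symbol on $H$, with extreme indices $a\le b$. There is an orthogonal decomposition $H=H_a\oplus\dots\oplus H_b$ for which $A$ has a factorization of the form \eqref{form}. Every block triangular symbol that is equivalent to $A$ and has diagonal blocks $z^{k_i}I$ satisfies $\min k_i\le a$ and $\max k_i\ge b$.
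\end{theorem}

\begin{proof}
By Theorem \ref{known}(b), the filtration of $E_A$ in Theorem \ref{filtration} splits over $\C$ and over $\PP\setminus\{0\}$. The two splittings give a block upper triangular transition function $T$ on $\bigoplus H_j$, with $T_{jj}=z^jI$. The spaces $\bigoplus H_j$ and $H$ have the same dimension, so we may identify them by a unitary operator. Then $A$ is equivalent to $T$.

For $i<j$, use the Laurent series to write
\[
T_{ij}=z^jY_++z^iY_-+\sum_{i<k<j}z^kC_{ijk},
\]
with $Y_\pm$ holomorphic near $D_\pm$. Subtract $Y_+$ times the $j$th row from the $i$th row. Then subtract the $i$th column times $Y_-$ from the $j$th column. These operations are equivalences. They remove the first two terms of $T_{ij}$, and otherwise they change only entries farther from the diagonal. Treating the entries in order of increasing $j-i$, we arrive at \eqref{form}.

The last assertion follows from the converse part of Theorem \ref{filtration}.
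\end{proof}

In \eqref{form} the entries $T_{j,j+1}$ vanish. So a symbol with $b-a\le1$ is equivalent to a diagonal one. A symbol with $b-a=2$ is equivalent to $z^{a+1}$ times the direct sum of an identity and a symbol \eqref{example}.

If one gives up the optimal exponents, two blocks always suffice.

\begin{corollary}\label{twobytwo}
Let $A$ be a symbol on $K\oplus K$, where $\dim K=\infty$. For all large $m$, it is equivalent to a symbol
\[
\begin{pmatrix}z^{-m}I&\sum_{|k|<m}z^kC_k\\0&z^mI\end{pmatrix},\qquad C_k\in\B(K).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{twostep} with $F_1=F_2=K\otimes\OO$, and argue as in the proof of Theorem \ref{triangular}.
\end{proof}

\begin{corollary}\label{algebraic}
Let $T$ and $T'$ be symbols of the form \eqref{form}, both with indices in $[a,b]$. They are equivalent if and only if $T=A_+T'A_-$, where $A_+^{\pm1}$ are polynomials in $z$ and $A_-^{\pm1}$ are polynomials in $z^{-1}$, all of degree at most $b-a$.
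\end{corollary}

\begin{proof}
Write $T=\diag(z^j)(I+N)$. The matrix $N$ is strictly upper triangular, and $N_{ij}$ has exponents in $[0,j-i]$. So the $(i,j)$ entry of $T^{-1}$ has exponents in $[-j,-i]$. Thus $T$ and $T'$ have exponents in $[a,b]$, and their inverses have exponents in $[-b,-a]$.

Suppose that $T=A_+T'A_-$. Then $A_+=TA_-^{-1}T'^{-1}$ and $A_+^{-1}=T'A_-T^{-1}$ have no exponents above $b-a$. Likewise, $A_-=T'^{-1}A_+^{-1}T$ and $A_-^{-1}=T^{-1}A_+T'$ have no exponents below $a-b$. The converse is trivial.
\end{proof}

\section{Functions in the Wiener algebra: the generic case}

Let $\WW$ be the Banach algebra of functions $\sum z^kc_k$ on $\T$, with $c_k\in\B(H)$ and $\sum\|c_k\|<\infty$. Let $\WW_+$ and $\WW_-$ be the subalgebras of functions with only non-negative and only non-positive exponents. Two invertible elements $A,B$ of $\WW$ are \emph{$\WW$-equivalent} if $A=A_+BA_-$ with $A_\pm$ invertible in $\WW_\pm$. Equivalent symbols are $\WW$-equivalent. The following reduction is standard (cf.\ \cite{GL}).

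\begin{lemma}\label{laurent}
Every invertible $A\in\WW$ is $\WW$-equivalent to a symbol. Consequently, $A$ has a factorization \eqref{form} with $A_\pm$ invertible in $\WW_\pm$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{known}(d) to the map $(u_+,u_-)\mapsto e^{u_+}e^{u_-}$. It shows that every element near $I$ is $\WW$-equivalent to $I$. Choose a Laurent polynomial $B$ close to $A$, and write $AB^{-1}=U_+U_-$. Choose a Laurent polynomial $B'$ close to $U_-B$, and write $B'^{-1}U_-B=V_+V_-$. Here $U_\pm$ and $V_\pm$ are invertible in $\WW_\pm$. The exponents of
\[
C=B'V_+=U_-BV_-^{-1}
\]
are bounded both below and above. So $C$ is a Laurent polynomial that is invertible on $\T$, and $A=U_+CV_-$. Now apply Theorem \ref{triangular} to $C$.
\end{proof}

\begin{lemma}\label{dense}
Every symbol is a limit in $\WW$ of symbols that are equivalent to diagonal ones.
\end{lemma}

\begin{proof}
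We use induction on $b-a$, for all Hilbert spaces at once. We may assume that $a=0$. The case $b=0$ is contained in Theorem \ref{triangular}, so let $b\ge1$.

Let $P$ be the pencil of $E_A$. Let $e_\pm(z):V\to H$ be evaluation in the two trivializations near $D_\pm$, so that $e_+=Ae_-$. By Theorem \ref{known}(b), $e_\pm$ have holomorphic right inverses $r_\pm$ near $D_\pm$. Then $A=e_+r_-$. Put $P_+(z)=P(1,z)$ and $P_-(z)=P(z^{-1},1)$. The operators
\[
(P_\pm(z),r_\pm(z)):W\oplus H\to V
\]
are invertible, and $e_\pm(z)$ is the $H$-component of the inverse.

Now replace $P$ by the pencil $P'$ of Lemma \ref{step}, with $d=b$. For small $\varepsilon$, these operators remain invertible on fixed compact neighbourhoods of $D_\pm$. The $H$-components $e'_\pm$ of their inverses trivialize $\mathcal E(P')$ there, and the transition function is $A'=e'_+r_-$. As $\varepsilon\to0$, we have $A'\to A$ uniformly on an annulus around $\T$, and hence in $\WW$.

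By Lemma \ref{step}, $A'$ is equivalent to $I_K\oplus A''$. Here $A''$ is either absent or a symbol with extreme indices in $[1,b]$. The induction hypothesis applies to $A''$, and therefore the conclusion holds for $A'$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{theorem}\label{generic}
The functions that are $\WW$-equivalent to
\begin{equation}\label{balanced}
z^kI_{H'}\oplus z^{k+1}I_{H''},
\end{equation}
for some integer $k$ and some decomposition $H=H'\oplus H''$, form an open dense subset of the invertible group of $\WW$. (One of the two summands may be zero.)
\end{theorem}

\begin{proof}
Let $D$ be as in \eqref{balanced}. The derivative at $0$ of the map $(u_+,u_-)\mapsto e^{u_+}De^{u_-}$ is $u_+D+Du_-$. It maps $\WW_+\oplus\WW_-$ onto $\WW$, because the exponents of $D$ differ by at most $1$. By Theorem \ref{known}(d), the class of $D$ contains a neighbourhood of $D$. Hence the set in question is open.

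Its closure is invariant under $\WW$-equivalence. By Lemmas \ref{laurent} and \ref{dense}, it suffices to show that this closure contains every diagonal symbol. Let $a$ and $b$ be the smallest and largest exponents of such a symbol, carried by the subspaces $H_a$ and $H_b$. We use induction on $b-a$, the case $b-a\le1$ being trivial.

If $b-a\ge2$, choose closed subspaces of $H_a$ and $H_b$ of equal dimension, one of which is the whole of $H_a$ or $H_b$. Identify these two subspaces. On their sum, replace $\diag(z^aI,z^bI)$ by
\[
\begin{pmatrix}z^aI&\varepsilon z^{a+1}I\\0&z^bI\end{pmatrix},\qquad \varepsilon\ne0 .
\]
Subtract $(\varepsilon z)^{-1}$ times the second column from the first. Then subtract $\varepsilon^{-1}z^{b-a-1}$ times the first row from the second. This shows that the new block is equivalent to $\diag(z^{a+1}I,z^{b-1}I)$. So the perturbed symbol is equivalent to a diagonal symbol with a smaller value of $b-a$. Apply the induction hypothesis, and let $\varepsilon\to0$.
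\end{proof}

The proof of Theorem \ref{filtration} depends on spectral projections, and that of Theorem \ref{twostep} on the supply of complemented subspaces. This leaves the following question.

\begin{question}
For which Banach spaces $Y$ is every $GL(Y)$-valued symbol equivalent to a block triangular symbol with diagonal blocks of the form $z^kI$?
\end{question}

\end{document}
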